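\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,algpseudocode,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{termtest}{Termination Test}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\eps}{\epsilon}
\newcommand{\xo}{x_{\mathrm{out}}}
\allowdisplaybreaks

\title{Sequential Quadratic Programming with Optimal Noise Floors for Equality Constrained Problems with Possibly Rank-Deficient Jacobians}
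\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study smooth equality-constrained optimization when the objective, its gradient, the constraints and their Jacobian are observed with errors bounded by $\eps_f$, $\eps_g$, $\eps_c$ and $\eps_J$. Existing analyses bound the stationarity error by the square root of these quantities. We give a penalty sequential quadratic programming method whose limiting stationarity error is $\Ocal(\eps_g+\eps_J)$ and whose limiting constraint violation is $\Ocal(\eps_c)$. Only $\Ocal(\eps^{-2})$ iterates exceed these levels by more than $\eps$. The result holds under a slope condition that permits rank-deficient Jacobians, and nothing is assumed about the singular values of the noisy Jacobian. Lower bounds for deterministic algorithms show that both levels are optimal up to absolute constants. With no constraint qualification, we show that the smallest tolerance $\eps$ for which one can guarantee an unscaled KKT point or an infeasible stationary point is of order $\eps_g+\sqrt{\eps_c}+\sqrt{\eps_J}$, and that the evaluation complexity of this task is $\Theta(\eps^{-3})$.
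\end{abstract}

\section{Introduction}\label{sec.intro}

When the functions in an optimization problem come from a simulation or a discretization, their values and derivatives carry errors that cannot be averaged away. We consider the problem
\begin{equation}\label{prob}
 \min_{x\in\R^n} f(x)\quad\text{s.t.}\quad c(x)=0,
\end{equation}
with smooth $f:\R^n\to\R$ and $c:\R^n\to\R^m$, and write $g=\nabla f$ and $J=\nabla c^T$. An evaluation at $x$ returns estimates about which one knows only that
\begin{equation}\label{noise}
 |\bar f-f(x)|\le\eps_f,\qquad \|\bar g-g(x)\|\le\eps_g,\qquad
 \|\bar c-c(x)\|\le\eps_c,\qquad \|\bar J-J(x)\|\le\eps_J .
\end{equation}
Each optimality measure can then be reduced only to some positive level, its \emph{noise floor}. The purpose of this paper is to determine these floors.

Oztoprak, Byrd and Nocedal \cite{OBN} analyzed a line search sequential quadratic programming (SQP) method for \eqref{prob}--\eqref{noise} under the linear independence constraint qualification (LICQ), and Sun and Nocedal \cite{SN} analyzed a trust-region method that allows a loss of rank. Composite problems are treated in \cite{HKM}, and inequality constraints in \cite{CDW} and, more recently, in \cite{OB}. All of these methods relax their acceptance test by an amount that depends on the noise. The closest work to ours is that of Berahas, Shi and Zhou \cite{BSZ}, who obtained non-asymptotic guarantees for a step decomposition method. Let $\mathcal E=\eps_g+\eps_c+\eps_J$, with $\eps_f$ added for their line search variant. Their main theorem \cite[Section 3.4]{BSZ} states that, if the merit parameter stays away from zero, then the \emph{squared} stationarity and infeasible stationarity errors, averaged over $K$ iterations, are $\Ocal(1/K+\mathcal E)$. The floor is thus of order $\sqrt{\mathcal E}$. Square roots of the function noise also appear in the critical regions of \cite{SN,OB}. The cause is the same in each case: an iteration may lose a fixed multiple of the noise in the merit function, whereas its gain is quadratic in the stationarity error.

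More is known in two neighboring settings. Without constraints, gradient descent has a floor of order $\eps_g$; see, e.g., \cite{AS}. Without noise, exact penalty methods find an $\eps$-KKT point in $\Ocal(\eps^{-2})$ evaluations when the penalty parameter is bounded \cite{CGT}, and Zuo, Lin, Liu and Xu \cite{ZLLX} proved this rate under a local slope condition. For degenerate problems and unscaled KKT conditions, the first-order bounds of Birgin et al.\ \cite{BGMST} start at $\Ocal(\eps^{-3})$ and grow with the degeneracy to be handled. For noisy constraints, we know of no earlier stationarity bound that is free of $\eps_c$, and of no matching lower bounds.

\subsection{Contributions}

Table~\ref{tab} compares our floors with those of \cite{BSZ}. Our results are as follows.

\begin{itemize}
\item \textbf{Linear and decoupled floors.} If the merit parameter of our method stays away from zero, then the stationarity floor is $\Ocal(\eps_g+\eps_J)$ and the feasibility floor is $\Ocal(\eps_c)$ (Theorem~\ref{thm.main}). Whatever the merit parameter does, the infeasible stationarity floor is $\Ocal(\eps_c+\eps_J)$ (Theorem~\ref{thm.inf}). These bounds hold for the whole sequence of iterates, whereas those of \cite{BSZ} hold for averages or subsequences. They do not involve $\eps_f$, and the Lipschitz constants need not be known. The main device is to replace the observed constraint value by a tracked value, which follows the linearized constraints and is corrected only when an observation forces it.

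\item \textbf{Rank deficiency.} We prove that the merit parameter does stay away from zero if $\|J^Tc\|\ge\sigma\|c\|$, a condition that allows redundant constraints (Corollary~\ref{cor.main}). The constants in \cite{BSZ} depend on the smallest nonzero singular value of $\bar J$, which is at most $\eps_J$ whenever the noise raises the rank. Ours do not. Examples~\ref{ex.sqrt} and~\ref{ex.rank} show that a sharper analysis of the method of \cite{BSZ} would not give our results.

\item \textbf{Matching lower bounds.} No deterministic algorithm with a dimension-independent budget can improve any of the floors by more than an absolute constant (Theorem~\ref{thm.lower}). In particular, rank deficiency costs at most a constant factor in the feasibility floor while $\eps_c\le\sigma^2/\Gamma$, where $\Gamma$ is the Lipschitz constant of $J$, and it provably costs more for large $\eps_c$.

\item \textbf{No constraint qualification.} We determine the noise that can be tolerated, and the evaluation complexity, for finding an unscaled KKT point or an infeasible stationary point (Theorems~\ref{thm.complexity} and~\ref{thm.lowercomplexity}, Corollary~\ref{cor.nocq}).
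\end{itemize}

\begin{table}[ht]
\centering\small
\begin{tabular}{lll}
\toprule
Error and setting & Bound in \cite{BSZ} & Upper and lower bound here\\
\midrule
Stationarity, LICQ & $\sqrt{\mathcal E}$ & $\eps_g+\kappa_g\eps_J/\sigma$\\
Stationarity, slope condition & may not vanish with the noise & $\eps_g+\kappa_g\eps_J/\sigma$\\
$\|c\|$, LICQ & $\mathcal E$ & $\eps_c$\\
$\|c\|$, slope condition & $\sqrt{\mathcal E}$ & $\eps_c\max\{1,\min\{\kappa_J/\sigma,\Gamma\eps_c/\sigma^2\}\}$\\
$\|J^Tc\|$, no condition & $\sqrt{\mathcal E}$ & $\kappa_J\eps_c+\eps_J\|c\|$\\
\bottomrule
\end{tabular}
\caption{Noise floors. Here $\kappa_g$ and $\kappa_J$ bound $\|g\|$ and $\|J\|$, and $\sigma$ is the regularity constant. The middle column omits problem-dependent constants. The last column omits only absolute constants, in the parameter ranges of Corollary~\ref{cor.main} and Section~\ref{sec.lower}.}\label{tab}
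\end{table}

\subsection{Organization}
Section~\ref{sec.alg} states the assumptions and the method, and Section~\ref{sec.conv} contains its analysis. Lower bounds and examples are in Section~\ref{sec.lower}. Section~\ref{sec.final} discusses what remains open.

\subsection{Notation}
We write $\N=\{0,1,\dots\}$ and $[t]_+=\max\{t,0\}$. Vector norms are Euclidean and matrix norms are spectral. The closed ball with center $z$ and radius $r$ is $\B(z,r)$. The $i$th coordinate of $x$ is $x^{(i)}$ and the $i$th unit vector is $e_i$. A subscript $k$ means evaluation at $x_k$, and a bar marks an observation as in \eqref{noise}.

\section{Sequential Quadratic Programming with Constraint Tracking}\label{sec.alg}

We first fix the problem class and the optimality measures, and then describe the method.

\subsection{Assumptions and Preliminaries}

\begin{assumption}\label{ass.prob}
The iterates lie in an open convex set $\Xcal$ on which $f$ and $c$ are continuously differentiable. There are $f_{\inf}\in\R$ and positive constants $L,\Gamma,\kappa_f,\kappa_g,\kappa_J$ such that, on $\Xcal$, $g$ is $L$-Lipschitz, $J$ is $\Gamma$-Lipschitz, and
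\[
 0\le f(x)-f_{\inf}\le\kappa_f,\qquad \|g(x)\|\le\kappa_g,\qquad \|J(x)\|\le\kappa_J .
\]
\end{assumption}

\begin{assumption}\label{ass.noise}
Every evaluation satisfies \eqref{noise}, and the bounds $\eps_g,\eps_c,\eps_J\ge0$ are known.
\end{assumption}

These are the problem class and the noise model of \cite{BSZ}, except that $c$ need not be bounded. The errors may be chosen adversarially. The \emph{stationarity error} at $x$ is
\[
 \chi(x):=\min_{y\in\R^m}\|g(x)+J(x)^Ty\|,
\]
which is the norm of the projection of $g(x)$ onto the null space of $J(x)$. The \emph{feasibility error} is $\|c(x)\|$, and the \emph{infeasible stationarity error} is $\|J(x)^Tc(x)\|$. The stationarity measure in the theorems of \cite{BSZ} differs from $\chi(x)$ by at most a constant multiple of $\|J(x)^Tc(x)\|$, so our results give a linear floor for that measure too.

Without a constraint qualification, \eqref{prob} may have no KKT point. Our complexity results therefore use the following notion.

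\begin{definition}\label{def.sol}
Let $\eps,\delta,\sigma>0$. A point $x$ is an \emph{$(\eps,\delta,\sigma)$-solution} if one of the following holds:
\begin{align}
 &\|c(x)\|\le\delta\quad\text{and}\quad\chi(x)\le\eps,\label{sol.kkt}\\
 &\|c(x)\|\ge\delta/2\quad\text{and}\quad\|J(x)^Tc(x)\|<\sigma\|c(x)\|.\label{sol.inf}
\end{align}
\end{definition}

The residual in \eqref{sol.kkt} is not scaled by the size of a multiplier. Condition \eqref{sol.inf} concerns the gradient of $\|c\|$, so it does not hold merely because $c(x)$ is small.

\subsection{The Method}

\textbf{Constraint tracking.} The method keeps an estimate $\hat c_k$ of $c_k$. It sets $\hat c_0=\bar c_0$ and, after a step $x_{k+1}=x_k+d_k$,
\begin{equation}\label{track}
 \hat c_{k+1}=\text{the projection of }\hat c_k+\bar J_kd_k\text{ onto }\B(\bar c_{k+1},2\eps_c).
\end{equation}
The radius is deliberately larger than $\eps_c$. As a result, every correction brings the estimate closer to the true value by at least half the length of the correction (Lemma~\ref{lem.proj}).

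\textbf{Merit parameter.} Given a threshold $\eps_o\ge0$, let $\Ical:=\{k\in\N:\|\hat c_k\|>\eps_o\}$. For $k\notin\Ical$ we set $\tau_k=\tau_{k-1}$. For $k\in\Ical$ we set
\begin{equation}\label{tau}
 s_k:=\left[\frac{\|\bar J_k^T\hat c_k\|}{\|\hat c_k\|}-2\eps_J\right]_+,\qquad
 \tau_k:=\min\left\{\tau_{k-1},\ \frac{s_k}{2\max\{\vartheta,\|\bar g_k\|+\eps_g\}}\right\},
\end{equation}
where $\vartheta>0$ is a parameter. The value $\tau_k=0$ is allowed.

\textbf{Step computation.} With $\omega_k:=\tau_k\eps_g+2\eps_J$ and $M_k>0$, the step approximately minimizes the strongly convex model
\begin{equation}\label{model}
 q_k(d):=\tau_k\bar g_k^Td+\|\hat c_k+\bar J_kd\|+\omega_k\|d\|+\tfrac12M_k\|d\|^2 .
\end{equation}
The term $\omega_k\|d\|$ charges the step in advance for the worst effect of the derivative errors. For $\|w\|\le1$ define
\[
 r_k(w):=\big[\|\tau_k\bar g_k+\bar J_k^Tw\|-\omega_k\big]_+,\qquad
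 \Psi_k(w):=\|\hat c_k\|-w^T\hat c_k+\frac{r_k(w)^2}{2M_k}.
\]
By Lemma~\ref{lem.dual}, $\Psi_k(w)$ is an upper bound on the achievable model reduction. The subproblem solver may stop once it has obtained a fixed fraction of this bound.

\begin{termtest}\label{tt}
Given $\gamma\in(0,1]$, a pair $(d_k,w_k)$ with $\|w_k\|\le1$ is accepted if
\[
 \Delta_k:=q_k(0)-q_k(d_k)\ge\gamma\Psi_k(w_k).
\]
\end{termtest}

We write $r_k:=r_k(w_k)$. When $\tau_k>0$, the multiplier estimate is $y_k:=w_k/\tau_k$. Finally, let $M_*:=\tau_{-1}L+2\Gamma$.

\begin{algorithm}[ht]
\caption{SQP with Constraint Tracking}\label{alg}
\begin{algorithmic}[1]
\Require $x_0$; $\tau_{-1}>0$; $\vartheta>0$; $\gamma\in(0,1]$; $\eps_o\ge0$; noise bounds $\eps_g,\eps_c,\eps_J$
\Statex \textbf{Option I} (Lipschitz constants known): $M_0=M_*$ and $\beta=0$
\Statex \textbf{Option II} (Lipschitz constants unknown): any $M_0>0$ and any $\beta>0$
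\State Evaluate $(\bar g_0,\bar c_0,\bar J_0)$ and set $\hat c_0=\bar c_0$
\For{$k=0,1,\dots$}
 \State Set $\tau_k$ by \eqref{tau} if $\|\hat c_k\|>\eps_o$, and $\tau_k=\tau_{k-1}$ otherwise
 \State Compute $(d_k,w_k)$ satisfying Termination Test~\ref{tt}
 \State Set $x_{k+1}=x_k+d_k$ and $M_{k+1}=M_k+\beta\Delta_k$
 \State Evaluate $(\bar g_{k+1},\bar c_{k+1},\bar J_{k+1})$ and set $\hat c_{k+1}$ by \eqref{track}
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{remark}
Several components of Algorithm~\ref{alg} come from earlier work.
\begin{itemize}
\item \textbf{Subproblem and parameters.} Without noise, \eqref{model} is the penalty SQP, or prox-linear, model of \cite{Fletcher,CGT}. Rule \eqref{tau} is a steering rule in the spirit of \cite{BNW}, and primal-dual ratio tests like Termination Test~\ref{tt} appear in \cite{BCWW}. Option II adapts the step size rule of \cite{WWB}.
\item \textbf{Tracking.} Update \eqref{track} is a step of Moreau's catching-up scheme for a moving convex set \cite{Moreau}. It is known in that theory that a ball in the interior of the set controls the total length of the corrections \cite{MM}, and Lemma~\ref{lem.proj} is an estimate of this type. We have not seen it used for noisy constraints.
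\item \textbf{Comparison to \cite{BSZ}.} The threshold $\eps_o$ is borrowed from the optimistic feasibility test of \cite{BSZ}, although here it only freezes the merit parameter. Our method never uses the null space of $\bar J_k$. On the other hand, it solves a nonsmooth convex subproblem in place of a trust-region problem and a linear system. It also needs $\eps_g$ and $\eps_J$, as does the line search variant of \cite{BSZ} but not its adaptive variant.
\end{itemize}
\end{remark}

\section{Convergence Analysis}\label{sec.conv}

Section~\ref{sec.reg} introduces the regularity conditions, which only some of the results need. Section~\ref{sec.well} treats the subproblem, Section~\ref{sec.pert} controls the effect of the noise, and Section~\ref{sec.main} proves the main theorems. We use the constants
\[
 \bar\kappa_J:=\kappa_J+\eps_J,\qquad G:=\max\{\vartheta,\kappa_g+2\eps_g\},
\]
which bound $\|\bar J_k\|$ and the maximum in \eqref{tau}, respectively.

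\subsection{Regularity Conditions}\label{sec.reg}

We say that the \emph{slope condition} holds at $x$ if
\begin{equation}\label{slope}
 \|J(x)^Tc(x)\|\ge\sigma\|c(x)\| .
\end{equation}
This is the Polyak--\L ojasiewicz inequality for $\frac12\|c\|^2$, which is common in the analysis of noise-free penalty methods \cite{GG,ZLLX}. It follows from a uniform LICQ, is preserved when constraints are duplicated, and holds for every consistent linear system.

\begin{definition}\label{def.reg}
Let $\sigma\in(0,\kappa_J]$. Iteration $k$ is \emph{$\sigma$-regular} if at least one of the following holds:
\begin{itemize}
\item[(a)] $\|J_k^Tw\|\ge\sigma\|w\|$ for all $w\in\R^m$;
\item[(b)] \eqref{slope} holds at $x_k$, and $\eps_o\ge12\kappa_J\eps_c/\sigma$;
\item[(c)] $\B(x_k,3\eps_c/\sigma)\subset\Xcal$, \eqref{slope} holds on this ball, and $\eps_o\ge\max\{6\eps_c,\,36\Gamma\eps_c^2/\sigma^2\}$.
\end{itemize}
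\end{definition}

These conditions involve only the true constraints and the threshold. Case (a) permits $\eps_o=0$, and case (c) permits $\eps_o=6\eps_c$ as soon as $\eps_c\le\sigma^2/(6\Gamma)$. Neither choice requires knowledge of $\sigma$.

\subsection{Well-posedness and Model Reduction}\label{sec.well}

The first lemma shows that Termination Test~\ref{tt} can be met and lists its consequences.

\begin{lemma}\label{lem.dual}
Suppose that Assumptions~\ref{ass.prob} and~\ref{ass.noise} hold, and let $\Delta_k^*:=q_k(0)-\min_dq_k(d)$. Then $\Delta_k^*=\min_{\|w\|\le1}\Psi_k(w)$, so an acceptable pair exists. Every acceptable pair satisfies
\begin{equation}\label{dual}
 0\le\gamma\Delta_k^*\le\Delta_k\le\Delta_{\max}:=\frac{(\tau_{-1}\kappa_g+\kappa_J)^2}{2M_0},\qquad
 r_k^2\le\frac{2M_k\Delta_k}{\gamma},\qquad
 \|d_k\|^2\le\frac{8\Delta_k}{\gamma M_k}.
\end{equation}
\end{lemma}

\begin{proof}
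Since $\Psi_j\ge0$ on the unit ball, all earlier $\Delta_j$ are nonnegative and $M_k\ge M_0$. For $\|w\|\le1$, let $q_k^w$ be obtained from $q_k$ by replacing $\|\hat c_k+\bar J_kd\|$ with $w^T(\hat c_k+\bar J_kd)$. Then $q_k^w\le q_k$ and
\[
 \min_dq_k^w(d)=w^T\hat c_k-\frac{r_k(w)^2}{2M_k}=q_k(0)-\Psi_k(w).
\]
Hence $\Delta_k^*\le\Psi_k(w)$. Let $d^*$ minimize $q_k$. Its optimality condition provides a subgradient $w^*$ of the norm at $\hat c_k+\bar J_kd^*$ such that $d^*$ minimizes $q_k^{w^*}$. As $q_k^{w^*}(d^*)=q_k(d^*)$, we obtain $\Delta_k^*=\Psi_k(w^*)$.

The test now gives $\Delta_k\ge\gamma\Delta_k^*$ and $\Delta_k\ge\gamma r_k^2/(2M_k)$. For a unit vector $w$ with $w^T\hat c_k=\|\hat c_k\|$ we have $r_k(w)\le\tau_k\kappa_g+\kappa_J$, so $\Delta_k\le\Psi_k(w)\le\Delta_{\max}$. By strong convexity, every $d$ with $q_k(d)\le q_k(0)$ satisfies $\|d-d^*\|^2\le2\Delta_k^*/M_k$. Applying this to $0$ and to $d_k$ gives $\|d_k\|^2\le8\Delta_k^*/M_k$, and the last bound follows.
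\end{proof}

We will twice use the inequality
\begin{equation}\label{norm}
 \|z+h\|\le\|z\|+\frac{z^Th}{\|z\|}+\frac{\|h\|^2}{2\|z\|}\qquad(z\ne0),
\end{equation}
which follows from the concavity of the square root. Its first use is a Cauchy decrease bound that does not depend on the size of $\tau_k$.

\begin{lemma}\label{lem.cauchy}
Suppose that Assumptions~\ref{ass.prob} and~\ref{ass.noise} hold. For all $k\in\Ical$,
\[
 \Delta_k\ge\frac{\gamma s_k^2}{8\,(M_k+\bar\kappa_J^2/\|\hat c_k\|)} .
\]
\end{lemma}

\begin{proof}
We may assume $s_k>0$. Let $d=-t\bar J_k^T\hat c_k/\|\bar J_k^T\hat c_k\|$ with $t\ge0$. By \eqref{norm},
\[
 \|\hat c_k+\bar J_kd\|\le\|\hat c_k\|-(s_k+2\eps_J)t+\frac{\bar\kappa_J^2t^2}{2\|\hat c_k\|}.
\]
By \eqref{tau}, $\tau_k(\|\bar g_k\|+\eps_g)\le s_k/2$. Therefore $q_k(0)-q_k(d)\ge\frac12s_kt-\frac12(M_k+\bar\kappa_J^2/\|\hat c_k\|)t^2$. Maximize over $t$ and use $\Delta_k\ge\gamma\Delta_k^*$.
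\end{proof}

\subsection{Perturbation Analysis}\label{sec.pert}

We now show that the corrections in \eqref{track} are paid for by a decrease in the tracking error.

\begin{lemma}\label{lem.proj}
Let $c,\bar c,p\in\R^m$ with $\|\bar c-c\|\le\eps_c$, and let $\hat c$ be the projection of $p$ onto $\B(\bar c,2\eps_c)$. Then
\[
 \|\hat c-c\|\le3\eps_c\qquad\text{and}\qquad\|\hat c-p\|+2\|\hat c-c\|\le2\|p-c\| .
\]
\end{lemma}

\begin{proof}
The first bound is the triangle inequality, and the second is trivial if $p$ lies in the ball. Otherwise $\hat c=\bar c+2\eps_cv$ and $p=\hat c+tv$, where $\|v\|=1$ and $t=\|\hat c-p\|$. Let $z:=\hat c-c=2\eps_cv+(\bar c-c)$. Then $v^Tz\ge\eps_c$, while the component of $z$ orthogonal to $v$ has norm at most $\eps_c$. Hence $\|z\|\le2v^Tz$, and
\[
 \|p-c\|^2=\|z+tv\|^2\ge\|z\|^2+t\|z\|+t^2\ge(\|z\|+t/2)^2. \qedhere
\]
\end{proof}

In particular, $\|\hat c_k-c_k\|\le3\eps_c$ for all $k$. The lemma suggests adding the tracking error to the merit function, so we define
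\[
 \Phi_k:=\tau_k(f_k-f_{\inf})+\|\hat c_k\|+2\|\hat c_k-c_k\|\ \ge0 .
\]
The algorithm never computes $\Phi_k$. The next lemma is the central step of the analysis, since its inequality contains no noise term.

\begin{lemma}\label{lem.descent}
Suppose that Assumptions~\ref{ass.prob} and~\ref{ass.noise} hold. For all $k\in\N$,
\[
 \Phi_{k+1}\le\Phi_k-\Delta_k+\tfrac12(M_*-M_k)\|d_k\|^2 .
\]
\end{lemma}

\begin{proof}
Let $p=\hat c_k+\bar J_kd_k$. By Lemma~\ref{lem.proj} and $\|c_{k+1}-c_k-J_kd_k\|\le\frac12\Gamma\|d_k\|^2$,
\begin{align*}
 \|\hat c_{k+1}\|+2\|\hat c_{k+1}-c_{k+1}\|
 &\le\|p\|+2\|p-c_{k+1}\|\\
 &\le\|p\|+2\|\hat c_k-c_k\|+2\eps_J\|d_k\|+\Gamma\|d_k\|^2 .
\end{align*}
Since $0\le\tau_{k+1}\le\tau_k\le\tau_{-1}$ and $f_{k+1}\ge f_{\inf}$,
\[
 \tau_{k+1}(f_{k+1}-f_{\inf})\le\tau_k(f_k-f_{\inf})+\tau_k\bar g_k^Td_k+\tau_k\eps_g\|d_k\|+\tfrac12\tau_{-1}L\|d_k\|^2 .
\]
Adding these inequalities gives
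\[
 \Phi_{k+1}-\Phi_k\le\tau_k\bar g_k^Td_k+\|p\|-\|\hat c_k\|+\omega_k\|d_k\|+\tfrac12M_*\|d_k\|^2 ,
\]
and the right-hand side equals $-\Delta_k+\frac12(M_*-M_k)\|d_k\|^2$.
\end{proof}

It follows that the model reductions are summable under either option. Define
\[
 D:=\tau_{-1}\kappa_f+\|c_0\|+3\eps_c+
 \begin{cases}0&\text{(Option I)},\\[2pt]
 \dfrac{4M_*}{\gamma M_0}\Big(\dfrac{M_*}{\beta}+\Delta_{\max}\Big)&\text{(Option II)},\end{cases}
\]
as well as $\bar M:=M_0+\beta D$ and $\kappa_s:=8(\bar MD+\bar\kappa_J^2)/\gamma$. These constants remain bounded as the noise levels tend to zero.

\begin{lemma}\label{lem.sum}
Suppose that Assumptions~\ref{ass.prob} and~\ref{ass.noise} hold. Then $\max\{\|c_k\|,\|\hat c_k\|\}\le\Phi_k\le D$ and $M_k\le\bar M$ for all $k\in\N$, and
\begin{equation}\label{sum}
 \sum_{k\in\N}\Delta_k\le D,\qquad\sum_{k\in\Ical}s_k^2\|\hat c_k\|\le\kappa_sD .
\end{equation}
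\end{lemma}

\begin{proof}
We have $\Phi_0\le\tau_{-1}\kappa_f+\|c_0\|+3\eps_c$. Let $\mathcal K=\{k:M_k<M_*\}$. Under Option I this set is empty. Under Option II it is an initial segment of $\N$, possibly all of $\N$, and each $k\in\mathcal K$ satisfies $\beta\sum_{j<k}\Delta_j<M_*$. Hence $\sum_{k\in\mathcal K}\Delta_k\le M_*/\beta+\Delta_{\max}$. By \eqref{dual}, the last term in Lemma~\ref{lem.descent} is at most $4M_*\Delta_k/(\gamma M_0)$ for $k\in\mathcal K$, and it is nonpositive for $k\notin\mathcal K$. Summing, we find under both options that
\[
 \Phi_k+\sum_{j<k}\Delta_j\le D\qquad\text{for all }k\in\N .
\]
This proves every claim but the last. For that one, Lemma~\ref{lem.cauchy} gives $s_k^2\|\hat c_k\|\le8(M_k\|\hat c_k\|+\bar\kappa_J^2)\Delta_k/\gamma\le\kappa_s\Delta_k$ for $k\in\Ical$.
\end{proof}

The slope condition concerns $c_k$, whereas the method uses $\hat c_k$. When $J_k$ is rank-deficient, a small change of this vector can change the slope considerably. The next lemma shows that the thresholds in Definition~\ref{def.reg} rule this out.

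\begin{lemma}\label{lem.slope}
Suppose that Assumptions~\ref{ass.prob} and~\ref{ass.noise} hold and that $\eps_J\le\sigma/12$. If $k\in\Ical$ is $\sigma$-regular, then $s_k\ge\sigma/4$.
\end{lemma}

\begin{proof}
Let $w=\hat c_k/\|\hat c_k\|$ and $R=3\eps_c$. Since $s_k\ge\|J_k^Tw\|-3\eps_J$, it suffices to show $\|J_k^Tw\|\ge\sigma/2$. This is immediate in case (a). In case (b),
\[
 \|J_k^T\hat c_k\|\ge\sigma\|c_k\|-\kappa_JR\ge\sigma\|\hat c_k\|-2\kappa_JR\ge\tfrac12\sigma\|\hat c_k\| .
\]

Consider case (c). We may assume $R>0$, as otherwise (b) applies. We have $\|\hat c_k\|\ge\max\{2R,4\Gamma R^2/\sigma^2\}$ and hence $\|c_k\|\ge R$. Thus $\varrho:=2R^2/(\sigma\|\hat c_k\|)$ satisfies
\[
 \sigma\varrho\le R\le\|c_k\|\qquad\text{and}\qquad\Gamma\varrho\le\sigma/2 .
\]
We use the usual argument behind Ekeland's variational principle. Fix $\sigma'\in(0,\sigma)$ and let $z$ minimize $\|c(\cdot)\|+\sigma'\|\cdot-x_k\|$ over $\B(x_k,\varrho)$. Suppose $z$ were an interior point with $c(z)\ne0$. By \eqref{slope} the gradient of $\|c(\cdot)\|$ at $z$ would have norm at least $\sigma$, and a short step against it would lower the objective. So $c(z)=0$ or $\|z-x_k\|=\varrho$, and in both cases $\|c(z)\|\le\|c_k\|-\sigma'\varrho$. It follows that
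\[
 \|c_k\|-\sigma'\varrho\ge w^Tc(z)\ge w^Tc_k-\varrho\|J_k^Tw\|-\tfrac12\Gamma\varrho^2 .
\]
Applying \eqref{norm} at $\hat c_k$ with $h=c_k-\hat c_k$ gives $\|c_k\|-w^Tc_k\le R^2/(2\|\hat c_k\|)=\sigma\varrho/4$. Therefore $\|J_k^Tw\|\ge\sigma'-\sigma/4-\Gamma\varrho/2\ge\sigma'-\sigma/2$. Letting $\sigma'\to\sigma$ completes the proof.
\end{proof}

\subsection{Main Convergence Theorems}\label{sec.main}

We first consider runs in which the merit parameter stays away from zero.

\begin{theorem}\label{thm.main}
Suppose that Assumptions~\ref{ass.prob} and~\ref{ass.noise} hold and that $\tau_k\ge\tau_{\min}>0$ for all $k\in\N$. Let
\[
 \mathcal E_{\rm sta}:=2\eps_g+\frac{3\eps_J}{\tau_{\min}},\qquad\mathcal E_{\rm fea}:=\eps_o+3\eps_c .
\]
Then, under either option,
\begin{equation}\label{main}
 \sum_{k=0}^\infty\big[\|g_k+J_k^Ty_k\|-\mathcal E_{\rm sta}\big]_+^2\le\frac{2\bar MD}{\gamma\tau_{\min}^2},\qquad
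 \sum_{k=0}^\infty\big[\|c_k\|-\mathcal E_{\rm fea}\big]_+\le\frac{\kappa_sD}{4\vartheta^2\tau_{\min}^2}.
\end{equation}
In particular, $\limsup_k\chi(x_k)\le\mathcal E_{\rm sta}$ and $\limsup_k\|c_k\|\le\mathcal E_{\rm fea}$. For every $\eps>0$, all but $\Ocal(\eps^{-2})$ iterates satisfy both $\chi(x_k)\le\mathcal E_{\rm sta}+\eps$ and $\|c_k\|\le\mathcal E_{\rm fea}+\eps^2$.
\end{theorem}

\begin{proof}
Since $\|w_k\|\le1$,
\begin{equation}\label{residual}
 \tau_k\|g_k+J_k^Ty_k\|\le\|\tau_k\bar g_k+\bar J_k^Tw_k\|+\tau_k\eps_g+\eps_J\le r_k+2\tau_k\eps_g+3\eps_J .
\end{equation}
The $k$th term of the first series is thus at most $r_k^2/\tau_{\min}^2\le2\bar M\Delta_k/(\gamma\tau_{\min}^2)$, by \eqref{dual}. The $k$th term of the second series vanishes for $k\notin\Ical$. For $k\in\Ical$ it is at most $\|\hat c_k\|$, and \eqref{tau} gives $s_k\ge2\vartheta\tau_{\min}$. Both bounds in \eqref{main} now follow from \eqref{sum}. The terms of a convergent series tend to zero, which gives the limits. Finally, an iterate that violates one of the last two inequalities contributes more than $\eps^2$ to one of the series.
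\end{proof}

\begin{corollary}\label{cor.main}
Suppose that Assumptions~\ref{ass.prob} and~\ref{ass.noise} hold, that every $k\in\Ical$ is $\sigma$-regular, and that $\eps_J\le\sigma/12$. Then Theorem~\ref{thm.main} applies with $\tau_{\min}=\min\{\tau_{-1},\sigma/(8G)\}$. If $\tau_{-1}\ge\sigma/(8G)$, then
\[
 \limsup_{k\to\infty}\chi(x_k)\le2\eps_g+\frac{24G}{\sigma}\,\eps_J,\qquad
 \limsup_{k\to\infty}\|c_k\|\le\eps_o+3\eps_c .
\]
\end{corollary}

\begin{proof}
By Lemma~\ref{lem.slope}, the second entry of the minimum in \eqref{tau} is always at least $\sigma/(8G)$.
\end{proof}

\begin{remark}\label{rem.main}
To compare with \cite{BSZ}, take $\eps_o=\Ocal(\eps_c)$ and average \eqref{main}:
\[
 \frac1K\sum_{k<K}\chi(x_k)^2=\Ocal\Big(\frac1K+\eps_g^2+\eps_J^2\Big),\qquad
 \frac1K\sum_{k<K}\|c_k\|=\Ocal\Big(\frac1K+\eps_c\Big).
\]
In \cite{BSZ} both right-hand sides are $\Ocal(1/K+\eps_g+\eps_c+\eps_J)$ at best, and the second bound requires $\bar J_k$ to have full rank. Under a uniform LICQ we may take $\eps_o=0$, and our feasibility floor is $3\eps_c$. If only \eqref{slope} holds, on $\Xcal=\R^n$, let
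\begin{equation}\label{Lambda}
 \Lambda:=\min\{\kappa_J/\sigma,\ \Gamma\eps_c/\sigma^2\}.
\end{equation}
The choice $\eps_o=\max\{6,36\Lambda\}\eps_c$ satisfies (b) or (c) in Definition~\ref{def.reg}, and the feasibility floor is then at most $39\max\{1,\Lambda\}\eps_c$.
\end{remark}

The next theorem needs no regularity and includes the case $\tau_k\to0$.

\begin{theorem}\label{thm.inf}
Suppose that Assumptions~\ref{ass.prob} and~\ref{ass.noise} hold, and let $\mathcal E_{\rm inf}:=\kappa_J\eps_o+3(\kappa_J+3\eps_J)\eps_c$. Then, under either option,
\[
 \sum_{k=0}^\infty\big[\|J_k^Tc_k\|-3\eps_J\|c_k\|-\mathcal E_{\rm inf}\big]_+^2\le\kappa_sD^2 .
\]
In particular, $\limsup_k\|J_k^Tc_k\|\le3D\eps_J+\mathcal E_{\rm inf}$.
\end{theorem}

\begin{proof}
If $k\notin\Ical$, then $\|J_k^Tc_k\|\le\kappa_J(\eps_o+3\eps_c)$ and the $k$th term vanishes. If $k\in\Ical$, then
\[
 \|J_k^Tc_k\|\le(s_k+3\eps_J)\|\hat c_k\|+3\kappa_J\eps_c\le s_k\|\hat c_k\|+3\eps_J\|c_k\|+\mathcal E_{\rm inf}.
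\]
The $k$th term is then at most $s_k^2\|\hat c_k\|^2\le Ds_k^2\|\hat c_k\|$. Lemma~\ref{lem.sum} gives both claims.
\end{proof}

\begin{remark}
When the merit parameter vanishes, \cite{BSZ} bounds $\liminf_k\|J_k^Tc_k\|$ by a quantity of order $\sqrt{\eps_c+\eps_J}$. With $\eps_o=\Ocal(\eps_c)$, Theorem~\ref{thm.inf} bounds the $\limsup$ by $\Ocal(\eps_c+\eps_J)$. With exact constraints and $\eps_o=0$ it gives $J_k^Tc_k\to0$, however large $\eps_g$ is.
\end{remark}

We close the section with a computable stopping rule. Given tolerances $(\eps,\delta,\sigma)$, let $K$ be the first index $k$ at which one of the following holds:
\[
 \text{(T1)}\quad k\notin\Ical\ \text{ and }\ r_k\le\tau_k\eps/2;\qquad\qquad
 \text{(T2)}\quad k\in\Ical\ \text{ and }\ s_k<\sigma/4 .
\]
Here $\sigma$ is only a tolerance, and no regularity is assumed.

\begin{theorem}\label{thm.complexity}
Suppose that Assumptions~\ref{ass.prob} and~\ref{ass.noise} hold. Let $\eps\in(0,\kappa_g]$, $\delta>0$ and $\sigma\in(0,\kappa_J]$ satisfy
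\begin{equation}\label{tolerable}
 \eps_g\le\frac\eps8,\qquad\eps_J\le\frac{\sigma\eps}{96G},\qquad\eps_c\le\frac\delta{12},
\end{equation}
and choose $\eps_o=3\delta/4$ and $\tau_{-1}\ge\sigma/(8G)$. Under Option I,
\begin{equation}\label{K}
 K\le\frac{256\,GM_*}{\gamma\sigma\eps^2}\Big(\kappa_f+\frac{4G\delta}{\sigma}\Big)
 +\frac{128D}{\gamma\sigma^2}\Big(\bar M+\frac{4\bar\kappa_J^2}{3\delta}\Big).
\end{equation}
Under Option II the same bound holds with the first term replaced by $512G^2\bar MD/(\gamma\sigma^2\eps^2)$. Moreover:
\begin{itemize}
\item[(i)] if iteration $K$ is $\sigma$-regular, then $x_K$ satisfies \eqref{sol.kkt};
\item[(ii)] if $\eps_c\le\sigma\delta/(16\kappa_J)$, then $x_K$ is an $(\eps,\delta,\sigma)$-solution.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\tau_\sigma=\sigma/(8G)$. Every $k\in\Ical$ with $k<K$ has $s_k\ge\sigma/4$. Hence $\tau_k\ge\tau_\sigma$ for all $k<K$, and also for $k=K$ if (T1) holds there. By Lemma~\ref{lem.cauchy}, each $k\in\Ical$ with $k<K$ satisfies
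\[
 \Delta_k\ge\frac{\gamma\sigma^2}{128(\bar M+\bar\kappa_J^2/\eps_o)} .
\]
By \eqref{sum}, the number of these indices is at most the second term of \eqref{K}.

Let $\mathcal N$ be the set of the other indices $k<K$. They violate (T1), so \eqref{dual} gives $\Delta_k\ge\gamma\tau_k^2\eps^2/(8\bar M)$. Together with \eqref{sum}, this proves the bound for Option II. Under Option I we have $\bar M=M_*$, and we split $\mathcal N$ into the sets
\[
 \mathcal N_j=\{k\in\mathcal N:2^j\tau_\sigma\le\tau_k<2^{j+1}\tau_\sigma\},\qquad j\in\N .
\]
Let $i$ be the first element of a nonempty $\mathcal N_j$. By Lemma~\ref{lem.descent} and $i\notin\Ical$,
\[
 |\mathcal N_j|\,\frac{\gamma4^j\tau_\sigma^2\eps^2}{8M_*}\le\sum_{k\ge i}\Delta_k\le\Phi_i
 \le2^{j+1}\tau_\sigma\kappa_f+\eps_o+6\eps_c\le2^{j+1}\tau_\sigma\kappa_f+\tfrac54\delta .
\]
Summing over $j$ gives $|\mathcal N|\le\frac{8M_*}{\gamma\tau_\sigma\eps^2}\big(4\kappa_f+\frac{5\delta}{3\tau_\sigma}\big)$, which is at most the first term of \eqref{K}.

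If (T1) holds at $K$, then $\|c_K\|\le\eps_o+3\eps_c\le\delta$. By \eqref{residual} and \eqref{tolerable}, also $\chi(x_K)\le\eps/2+2\eps_g+3\eps_J/\tau_\sigma\le\eps$. Thus \eqref{sol.kkt} holds. If (T2) holds at $K$, then iteration $K$ is not $\sigma$-regular by Lemma~\ref{lem.slope}, which applies because $\eps_J\le\sigma/96$. This proves (i). In the setting of (ii) we have $\eps_o\ge12\kappa_J\eps_c/\sigma$, so (T2) implies that \eqref{slope} fails at $x_K$. It also implies $\|c_K\|>\eps_o-3\eps_c\ge\delta/2$, so \eqref{sol.inf} holds.
\end{proof}

\begin{remark}\label{rem.complexity}
Each iteration uses one evaluation. Take Option I with $\gamma=1/2$, $\vartheta\le\kappa_g$ and $\tau_{-1}=\sigma/(8G)$, and suppose $\delta\le\sigma\kappa_f/(8\kappa_g)$. Then $G\le2\kappa_g$, and the first term of \eqref{K} is at most an absolute constant times
\[
 \Big(L+\frac{\kappa_g\Gamma}{\sigma}\Big)\frac{\kappa_f}{\eps^2}.
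\]
The second term does not depend on $\eps$.
\end{remark}

\section{Lower Bounds and Examples}\label{sec.lower}

This section shows that the bounds above are sharp. Fix $L,\Gamma,\kappa_f,\kappa_g,\kappa_J$, and let $\Pcal$ be the class of problems, of all dimensions $(n,m)$, that satisfy Assumption~\ref{ass.prob} with $\Xcal=\R^n$. Let $\Pcal_{\rm slope}\subset\Pcal$ consist of those for which \eqref{slope} holds everywhere, and let $\Pcal_{\rm LICQ}\subset\Pcal_{\rm slope}$ consist of those with $\|J(x)^Tw\|\ge\sigma\|w\|$ for all $x$ and $w$.

An \emph{algorithm with budget $N$} makes at most $N$ evaluations and returns a point $\xo$. Each evaluation point, and the output, is a deterministic function of $(n,m)$ and the earlier answers. The algorithm may know all constants and noise levels. The budget is arbitrary but does not depend on the dimension, as is the case in Theorem~\ref{thm.complexity}. We work in the parameter range
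\begin{equation}\label{range}
 \kappa_g^2\le L\kappa_f,\qquad0<\sigma\le\frac{\kappa_J}4,\qquad0<\delta\le\frac{\sigma\kappa_f}{8\kappa_g},\qquad\eps_g\le\frac{\kappa_g}2,\qquad\eps_J\le\sigma .
\end{equation}
The first condition loses nothing, since comparing the values of $f$ at $x\pm g(x)/L$ shows that $\|g(x)\|^2\le L\kappa_f$ on $\Pcal$.

The constructions use two scalar functions. Let $a=\kappa_g/2$ and $b=\kappa_f/(4\kappa_g)$, and let $\varphi$ be the odd function with
\[
 \varphi'(t)=\big[a-L[|t|-b]_+\big]_+ .
\]
Then $\varphi'$ is $L$-Lipschitz, $0\le\varphi'\le a$ with $\varphi'=a$ on $[-b,b]$, and $|\varphi|\le ab+a^2/(2L)\le\kappa_f/4$. Note also that $\delta\le\sigma b/2$. For $\alpha,\ell>0$, let $S_{\alpha,\ell}(t)=(\alpha^2/\ell)\sin(\ell t/\alpha)$, and let $S_{0,\ell}=0$. The derivative of $S_{\alpha,\ell}$ is $\ell$-Lipschitz, is bounded by $\alpha$, and equals $\alpha$ at the origin.

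\subsection{Noise Floors}

\begin{theorem}\label{thm.lower}
Suppose that \eqref{range} holds, and let $\Lambda$ be given by \eqref{Lambda}. For every algorithm with any budget $N$, and for each of the following statements, there are a problem and evaluations satisfying \eqref{noise}, with $\bar f=f$, for which the statement is true.
\begin{itemize}
\item[(i)] The problem is in $\Pcal_{\rm LICQ}$, and $\|c(\xo)\|>\delta$ or $\chi(\xo)\ge\frac13(\eps_g+\kappa_g\eps_J/\sigma)$.
\item[(ii)] The problem is in $\Pcal_{\rm LICQ}$, and $\|c(\xo)\|\ge\eps_c$.
\item[(iii)] The problem is in $\Pcal_{\rm slope}$, and $\|c(\xo)\|\ge\max\{1,\Lambda/3\}\,\eps_c$.
\item[(iv)] The problem is in $\Pcal$, and at $\xo$ we have $\|c\|\ge2\delta$ and $\|J^Tc\|\ge\max\{\kappa_J\eps_c/2,\ \eps_J\|c\|\}$. If $\eps_c\ge5\sigma\delta/\kappa_J$, then also $\|J^Tc\|\ge\sigma\|c\|$ there.
\end{itemize}
\end{theorem}

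\begin{proof}
We use a resisting oracle in the sense of \cite{NY}. Let $n=N+3$. In each case we first run the algorithm with exact evaluations of a reference problem $(f^0,c^0)$. We then choose a unit vector $u$ orthogonal to $e_1$, to all evaluation points and to $\xo$. Finally, we build a problem $(f,c)$ for which the reference answers satisfy \eqref{noise} on the hyperplane $u^\perp$. Given those answers, the algorithm repeats the same run on $(f,c)$ and returns $\xo\in u^\perp$. We write $t=u^Tx$, and we take $f=f^0=0$ in (ii)--(iv).

(i) Let $f^0(x)=\varphi(x^{(1)})$ and $c^0(x)=\sigma x^{(1)}$, and set
\[
 f(x)=\varphi(x^{(1)})+S_{\eps_g,L}(t),\qquad c(x)=\sigma x^{(1)}-S_{\eps_J,\Gamma}(t).
\]
Both functions are separable in orthogonal coordinates, so their gradients have Lipschitz constants $L$ and $\Gamma$. By \eqref{range}, $|f|\le\kappa_f/2$, $\|g\|\le\kappa_g$ and $\sigma\le\|J\|\le\kappa_J$. Since $m=1$, the problem is in $\Pcal_{\rm LICQ}$. On $u^\perp$ the reference values are exact, and the derivative errors have norms $\eps_g$ and $\eps_J$. If $|c(\xo)|\le\delta$, then $|\xo^{(1)}|\le b$, so $g=ae_1+\eps_gu$ and $J^T=\sigma e_1-\eps_Ju$ at $\xo$. The vector $\eps_Je_1+\sigma u$ lies in the null space of $J$, and hence
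\[
 \chi(\xo)\ge\frac{a\eps_J+\sigma\eps_g}{\sqrt{\sigma^2+\eps_J^2}}\ge\frac1{2\sqrt2}\Big(\eps_g+\frac{\kappa_g\eps_J}{\sigma}\Big).
\]

(ii) Take $c^0(x)=\kappa_Jx$ and $c(x)=\kappa_Jx-\eps_cu$. Then $\|c\|\ge\eps_c$ on $u^\perp$.

(iii) By (ii) we may assume $\Lambda>3$. Let
\[
 \nu=\min\{\kappa_J,\Gamma\eps_c/(2\sigma)\}\ge\sigma\Lambda/2,\qquad\rho=\nu\eps_c/\sigma,\qquad\theta_0=\arccos(\sigma/\nu),\qquad t_0=\rho\theta_0/\nu .
\]
Define a plane curve by
\[
 \Upsilon(t)=\rho\sin\theta\,(\cos\theta,\sin\theta),\qquad\theta=\nu t/\rho,\qquad|t|\le t_0,
\]
and extend it affinely beyond $\pm t_0$ to a $C^1$ curve on $\R$. On the arc, $\Upsilon'=\nu(\cos2\theta,\sin2\theta)$. So $\|\Upsilon'\|=\nu$ everywhere, and $\Upsilon'$ is Lipschitz with constant $2\nu^2/\rho\le\Gamma$. We claim that
\begin{equation}\label{curve}
 |\Upsilon^T\Upsilon'|\ge\sigma\|\Upsilon\|\quad\text{on }\R .
\end{equation}
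On the arc, $|\Upsilon^T\Upsilon'|=\nu\cos\theta\,\|\Upsilon\|$ and $\nu\cos\theta\ge\sigma$. On each of the two rays, $\|\Upsilon\|$ is convex, and its outward derivative at the endpoint is $\sigma$. This proves \eqref{curve}. Now rotate the plane so that $\Upsilon'(t_0)=(\nu,0)$, and write $\Upsilon=(\Upsilon_1,\Upsilon_2)$. Then $\Upsilon_1(t_0)=\rho\sin\theta_0\cos\theta_0\in[0,\eps_c]$.

With $z=x-tu$, define maps into $\R^{n+1}$ by
\[
 c^0(x)=\big(\nu x,\ \Upsilon_2(t_0)\big),\qquad
 c(x)=\big(\nu z+\Upsilon_1(t_0+t)\,u,\ \Upsilon_2(t_0+t)\big).
\]
In orthonormal coordinates, $c$ is the map $(z,t)\mapsto(\nu z,\Upsilon(t_0+t))$. Hence $\|J\|=\nu\le\kappa_J$, $J$ is $\Gamma$-Lipschitz, and by \eqref{curve},
\[
 \|J^Tc\|^2=\nu^4\|z\|^2+(\Upsilon^T\Upsilon')^2\ge\sigma^2\|c\|^2 .
\]
So the problem is in $\Pcal_{\rm slope}$. On $u^\perp$ the Jacobians of $c$ and $c^0$ agree, and $\|c-c^0\|=\Upsilon_1(t_0)\le\eps_c$. Since $\cos\theta_0<2/3$,
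\[
 \|c(\xo)\|\ge\|\Upsilon(t_0)\|=\rho\sin\theta_0\ge\frac{\Lambda\eps_c}2\cdot\frac{\sqrt5}3\ge\frac{\Lambda\eps_c}3 .
\]

(iv) Take $c^0(x)=(\frac12\kappa_Jx,\ 2\delta)$ and $c(x)=(\frac12\kappa_Jx-\eps_cu,\ 2\delta-S_{\eps_J,\Gamma}(t))$. The problem is in $\Pcal$, and on $u^\perp$ the errors have norms $\eps_c$ and $\eps_J$. Let $v=\frac12\kappa_J\xo-\eps_cu$, so that $\|v\|\ge\eps_c$ and $u^Tv\le0$. At $\xo$,
\[
 \|c\|^2=\|v\|^2+4\delta^2,\qquad
 \|J^Tc\|^2=\|\tfrac12\kappa_Jv-2\delta\eps_Ju\|^2\ge\tfrac14\kappa_J^2\|v\|^2+4\delta^2\eps_J^2 .
\]
This gives the first two inequalities. If $\eps_c\ge5\sigma\delta/\kappa_J$, then $\frac14\kappa_J^2\|v\|^2\ge\sigma^2\|v\|^2+\frac3{16}\kappa_J^2\eps_c^2\ge\sigma^2\|c\|^2$.
\end{proof}

\begin{remark}
Parts (i)--(iii) match Corollary~\ref{cor.main}, Remark~\ref{rem.main} and Theorem~\ref{thm.complexity}(i) up to absolute constants when $\vartheta\le\kappa_g$. Part (iv) matches Theorem~\ref{thm.inf} with $\eps_o=0$, and it shows that the extra condition in Theorem~\ref{thm.complexity}(ii) is needed. The high dimension in (i) serves only to defeat finite differences. If $\eps_f\ge\eps_g^2/L$ and $\eps_c\ge\eps_J^2/\Gamma$, then the reference answers in (i) satisfy \eqref{noise} everywhere. In that case the bound already holds for $n=2$, with noisy $\bar f$, by taking $u=e_2$ and $t=u^T(x-\xo)$.
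\end{remark}

\subsection{Evaluation Complexity}

We use the following result of Carmon, Duchi, Hinder and Sidford.

\begin{lemma}[{\cite[Theorem 1 and its proof]{CDHS}}]\label{lem.cdhs}
There is an absolute constant $C_0>0$ with the following property. For all $\ell,h_{\max},\eps'>0$ and every deterministic algorithm that queries values and gradients, there is a function $h$ on a Euclidean space, with $\ell$-Lipschitz gradient and $|h|\le h_{\max}$, such that $\|\nabla h\|>\eps'$ at each of the first $\lfloor C_0\ell h_{\max}/\eps'^2\rfloor$ query points.
\end{lemma}

The theorem in \cite{CDHS} is phrased with a bound on $h(0)-\inf h$. Its hard instance for $T$ queries is a rotated and rescaled sum of $T$ terms, each smaller than $12$ in absolute value, so it satisfies the two-sided bound stated here. Our proof places this function in the constraint, where the multiplier amplifies its curvature.

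\begin{theorem}\label{thm.lowercomplexity}
Suppose that evaluations are exact, that \eqref{range} holds, that $\sigma\Gamma\kappa_f\le\kappa_g\kappa_J^2$, and that $0<\eps\le\kappa_g/4$. If an algorithm with budget $N$ returns an $(\eps,\delta,\sigma)$-solution of every problem in $\Pcal_{\rm LICQ}$ with $\|c(0)\|\le\sigma\kappa_f/(8\kappa_g)$, then
\[
 N\ge\left\lfloor\frac{C_0}{128}\cdot\frac{\kappa_g\Gamma\kappa_f}{\sigma\eps^2}\right\rfloor .
\]
\end{theorem}

\begin{proof}
Let $\ell=a\Gamma/\sigma$, $h_{\max}=ab/2=\kappa_f/16$ and $\eps'=2\eps$. For a function $h$ with $\ell$-Lipschitz gradient and $|h|\le h_{\max}$, consider the problem in the variables $x=(t,z)$ given by
\[
 f(t,z)=\varphi(t),\qquad c(t,z)=\sigma\big(t-h(z)/a\big).
\]
Its Jacobian is $\Gamma$-Lipschitz. The descent lemma gives $\|\nabla h\|^2\le4\ell h_{\max}$, so
\[
 \sigma^2\le\|J\|^2\le\sigma^2+\frac{\sigma\Gamma\kappa_f}{2\kappa_g}\le\kappa_J^2 .
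\]
The problem is therefore in $\Pcal_{\rm LICQ}$, and $|c(0)|\le\sigma b/2$.

An evaluation of this problem needs one value and one gradient of $h$. The $z$-components of the evaluation points, followed by that of the output, thus define a deterministic algorithm for $h$ with at most $N+1$ queries. If $N$ is below the stated bound, Lemma~\ref{lem.cdhs} gives an $h$ for which the output $(t,z)$ has $\|\nabla h(z)\|>2\eps$. This point does not satisfy \eqref{sol.inf}, because \eqref{slope} holds. If $|c(t,z)|\le\delta$, then $|t|\le\delta/\sigma+b/2\le b$, so $g=(a,0)$. As $a\ge2\eps$,
\[
 \chi(t,z)=\big(a^{-2}+\|\nabla h(z)\|^{-2}\big)^{-1/2}>\eps .
\]
Hence \eqref{sol.kkt} fails as well.
\end{proof}

When $\sigma\le\kappa_g\Gamma/L$, this matches the leading term in Remark~\ref{rem.complexity} up to an absolute constant. Setting the three tolerances equal settles the case with no constraint qualification.

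\begin{corollary}\label{cor.nocq}
Fix constants with $\kappa_g^2\le L\kappa_f$ and $8\kappa_g\le\kappa_f$. Consider the task of returning an $(\eps,\eps,\eps)$-solution of every problem in $\Pcal$ with $\|c(0)\|\le1$, and let $\eps_*:=\eps_g+\sqrt{\eps_c}+\sqrt{\eps_J}$. There are $C_1,C_2>0$, depending only on the fixed constants, such that the following hold for all sufficiently small $\eps>0$.
\begin{itemize}
\item[(i)] If $\eps_*\le C_1\eps$, then Algorithm~\ref{alg} with Option I performs the task in $\Ocal(\eps^{-3})$ evaluations.
\item[(ii)] If $\eps_*\ge C_2\eps$, then no algorithm performs the task, whatever its budget.
\item[(iii)] Even without noise, the task requires a budget of $\Omega(\eps^{-3})$.
\end{itemize}
\end{corollary}

\begin{proof}
Let $\delta=\sigma=\eps$. Part (i) is Theorem~\ref{thm.complexity}(ii) with $x_0=0$, $\gamma=1/2$, $\vartheta=\kappa_g$ and $\tau_{-1}=1$. Part (iii) is Theorem~\ref{thm.lowercomplexity}. For (ii), if $C_2$ is large enough, then $\eps_g\ge4\eps$, or $\eps_J\ge4\eps^2/\kappa_g$, or $\eps_c\ge5\eps^2/\kappa_J$. Lowering the noise levels only makes the task easier, so we may assume that one of these holds with equality and that the other two levels vanish. Then \eqref{range} holds for small $\eps$. Theorem~\ref{thm.lower}(i) in the first two cases, and Theorem~\ref{thm.lower}(iv) in the third, gives a problem for which $\xo$ violates both \eqref{sol.kkt} and \eqref{sol.inf}. These problems have $\|c(0)\|\le2\eps+\eps_c\le1$.
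\end{proof}

\subsection{Two Examples}

Both examples concern the method of \cite{BSZ} with identity Hessian approximations and exact subproblem solutions. The first shows that the square root in its analysis is attained by its line search variant.

\begin{example}\label{ex.sqrt}
Let $f(x)=(x^{(2)})^2$, $c(x)=x^{(1)}$ and $x_0=(0,\sqrt{\eps_c})$ with $\eps_c>0$, and let the actual errors be zero. Take the initial merit parameter and the initial trial step size equal to one. The search direction is $(0,-2\sqrt{\eps_c})$. Its model reduction is $4\eps_c$, which exceeds the early termination threshold. The unit step leaves the merit function unchanged, and it is accepted because the Armijo condition is relaxed by at least $4\eps_c$. The iterates therefore alternate between $\pm x_0$, and $\chi(x_k)=2\sqrt{\eps_c}$ for all $k$. With $\eps_g=\eps_J=0$, the stationarity floor in Corollary~\ref{cor.main} is zero.
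\end{example}

The second example applies to both step size variants. It shows what happens when noise raises the rank.

\begin{example}\label{ex.rank}
Let $f(x)=\sin x^{(2)}+\sin x^{(3)}$, $c(x)=(x^{(1)},x^{(1)})$ and $x_0=0\in\R^3$. Let $\bar J$ have rows $e_1^T$ and $(e_1+\eps_Je_2)^T$, and let everything else be exact. At a feasible point the normal step is zero and the tangential step lies in the null space of $\bar J$, which is spanned by $e_3$. So $x_k^{(1)}=x_k^{(2)}=0$ and $\chi(x_k)\ge1$ for all $k$, however small $\eps_J>0$ is. This does not contradict \cite{BSZ}, whose bound contains the product of $\eps_J$ and a multiplier that is here of size $1/\eps_J$. The slope condition holds with $\sigma=\sqrt2$, so Corollary~\ref{cor.main} gives $\limsup_k\chi(x_k)=\Ocal(\eps_J)$ for Algorithm~\ref{alg}.
\end{example}

\section{Final Remarks and Open Questions}\label{sec.final}

Under the slope condition, errors in the derivatives determine the attainable stationarity, errors in the constraint values determine the attainable feasibility, and errors in the objective value play no role. One method attains both floors, at the evaluation complexity order of the noise-free problem, whether or not the Jacobian has full rank.

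The results have some limits. The method needs upper bounds on three noise levels, and its floors scale with the bounds supplied. The optimal dependence of the complexity on $\sigma$ is proved only for Option I, and the lower bounds cover only deterministic algorithms. We count evaluations and not the arithmetic spent on subproblems, and we report no numerical experiments. Since Lemma~\ref{lem.proj} does not depend on the form of the penalty, it is natural to ask whether constraint tracking also gives optimal floors for the inequality-constrained problems of \cite{CDW,OB}.

\end{document}
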